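\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\hu}{\hat u}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Critical manifolds and prescribed scalar curvature]{Infinitely many solutions for the prescribed scalar curvature problem: a criterion and a count for critical manifolds of any index}
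\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
-\Delta u+\tfrac{n(n-2)}4u=Ku^{\frac{n+2}{n-2}},\quad u>0\quad\text{on }\mathbb S^n,
\]
where $K>0$ has non-isolated critical points and no symmetry. For a Morse--Bott function $K$ on $\mathbb S^5$, we prove that the energy of the solutions is unbounded if and only if $\Delta K<0$ at some non-isolated critical point. In every dimension $n\ge4$, a critical manifold $M$ of any index and of flatness order $m\in(\frac{n-2}2,n-2)$ produces solutions with the energy of $k$ bubbles for all large $k$, under a sign condition at one point. For generic $K$ these solutions are non-degenerate and obey Morse inequalities in terms of configuration spaces. There are then at least $\exp(c(\log k)^{\dim M})$ of them if $\dim M\ge2$. For $1<m\le\frac{n-2}2$ we obtain infinitely many solutions for almost every member of a one-parameter family of curvatures.
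\end{abstract}

\maketitle

\section{Introduction}

Which functions are scalar curvatures of conformal metrics on the round sphere, and of how many such metrics? Up to a constant factor, this is the study of
\begin{equation}\label{eq}
Lu:=-\Delta u+\frac{n(n-2)}4u=Ku^{p},\quad u>0\quad\text{on }\Sn,\qquad p=\frac{n+2}{n-2}.
\end{equation}
Stereographic projection turns \eqref{eq} into $-\Delta u=Ku^p$ in $D^{1,2}(\R^n)$. We assume throughout that $K\in C^1(\Sn)$ is positive, and write $\nu=\frac{n-2}2$. The energy is
\[
I(u)=\frac12\int uLu-\frac1{p+1}\int Ku_+^{p+1}.
\]
We denote by $E$ the energy of the standard bubble for $K\equiv1$.

For isolated critical points of $K$ there is an extensive theory of a priori estimates, due among others to Schoen and Zhang \cite{SZ}, Li \cite{Li1,Li2}, and Chen and Lin \cite{CL1,CL2}. Wei and Yan \cite{WY} found that a manifold of critical points can destroy such estimates.

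\medskip
\noindent\textbf{Theorem A} (\cite{WY})\textbf{.} \emph{Let $n\ge5$ and let $K$ be radial on $\R^n$, with $K(r)=K(r_0)-c_0|r-r_0|^m+O(|r-r_0|^{m+\theta})$ for some $r_0,c_0,\theta>0$ and $2\le m<n-2$. Then there are solutions of arbitrarily large energy.}
\medskip

They suggested that non-isolated critical points create solutions in general, and conjectured that there are infinitely many whenever the maximum set of $K$ is a closed manifold of positive dimension. Peng, Wang and Wei \cite{PWW} treated circles of saddle points when $K$ is invariant under a circle of rotations. Li, Wei and Yang \cite{LWY} allowed non-radial terms of order higher than $m+2$ in Theorem A, under a numerical condition on $n$. They also asked whether a non-radial $K$ can have non-degenerate multi-bump solutions; for radial $K$ see \cite{GMPS,LWY}. On the other hand, Ji and Pu \cite{JP} showed that the conjecture fails at the flatness order $m=n-2$. These results lead to the following question.

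\medskip
\noindent\textbf{(Q): Which critical manifolds of $K$ produce infinitely many solutions, and how many solutions do they produce?}
\medskip

In dimension five we answer the first part for all Morse--Bott functions. Recall that a smooth function is Morse--Bott if its critical set is a finite union of closed submanifolds on whose normal bundles the Hessian is non-degenerate.

\begin{theorem}\label{thm five}
Let $K$ be a positive Morse--Bott function on $\mathbb S^5$. Then \eqref{eq} has solutions of arbitrarily large energy if and only if $\Delta K<0$ at some non-isolated critical point of $K$.
\end{theorem}

Thus the critical manifold need not consist of maxima, and $\Delta K$ may change sign on it. To treat other dimensions, let $M\subset\Sn$ be a smooth closed connected submanifold of dimension $\ell<n$, with normal bundle $N$. For $m>1$ we use the following condition.

\medskip
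$(\mathbf K_m)$: $K$ equals a constant $K_M$ on $M$. There are a smooth orthogonal splitting $N=N^+\oplus N^-$ and $C^1$ functions $Q^\pm$ on $N^\pm$ such that
\[
K(\exp_ys)=K_M+Q_y(s)+R(y,s),\quad Q_y(s)=Q_y^+(s^+)-Q_y^-(s^-),\quad |\nabla R|=o(|s|^{m-1}).
\]
On each fibre, $Q^\pm$ is even, convex, homogeneous of degree $m$, and positive away from $0$.
\medskip

Either of $N^\pm$ may have rank zero. Denoting the normal component of $z$ by $z^\perp$, we set
\[
A(y)=\int_{T_y\Sn}\frac{Q_y(z^\perp)}{(1+|z|^2)^n}\,dz,\qquad M_-=\{y\in M:A(y)<0\}.
\]
A Morse--Bott critical manifold satisfies $(\mathbf K_2)$, and $A$ is then a positive multiple of $\Delta K$. A volcano $K=K_M-a(y)|s|^m+\cdots$ with $a>0$ has $N^+=0$ and $M_-=M$.

Let $B_k(Y)$ be the space of $k$-element subsets of $Y$. All homology has coefficients in $\mathbb F_2$. Viewing $M$ as the zero section of $N^+$, put
\[
\beta_{k,i}=\operatorname{rank}\big[H_i(B_k(M_-))\to H_i(B_k(N^+))\big],\qquad n_k=k(\ell+\operatorname{rank}N^++1).
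\]
A solution $u$ is \emph{non-degenerate} if $L-pKu^{p-1}$ has trivial kernel. Our main result is the following.

\begin{theorem}\label{thm main}
Let $n\ge4$ and $\nu<m<n-2$. Suppose that $M$ satisfies $(\mathbf K_m)$, $\ell\ge1$ and $M_-\ne\emptyset$. Then for every large $k$, \eqref{eq} has a solution $u_k$ with
\begin{equation}\label{window}
0<I(u_k)-kK_M^{-\nu}E\le Ck^{-\gamma},\qquad\gamma=\frac{2m+2-n}{n-2-m},
\end{equation}
and $u_k\to0$ locally uniformly in $\Sn\setminus M$. If all solutions are non-degenerate, then for each $i$ at least $\beta_{k,i}$ solutions with these properties have Morse index $n_k+1-i$.
\end{theorem}

Apart from positivity, nothing is assumed about $K$ away from $M$. For a volcano, the $\beta_{k,i}$ are the Betti numbers of $B_k(M)$.

\begin{corollary}\label{cor generic}
Under the assumptions of Theorem \ref{thm main}, let $\Omega\ne\emptyset$ be open with $\overline\Omega\cap M=\emptyset$, and let $\mathcal B$ be the closure of $C_c^\infty(\Omega)$ in $C^r$, $1\le r<\infty$. For a residual set of $\phi\in\mathcal B$ with $K+\phi>0$, all solutions with curvature $K+\phi$ are non-degenerate. If $\ell\ge2$, at least $\exp(c(\log k)^\ell)$ of them satisfy \eqref{window} for each large $k$.
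\end{corollary}

\begin{remark}
Start from a radial volcano. The perturbation is generically non-radial and leaves $K$ unchanged near the rim, so the non-degeneracy statement covers the multi-bump solutions of \cite{LWY}. This answers their question affirmatively.
\end{remark}

The sign condition cannot be dropped.

\begin{theorem}\label{thm converse}
Let $n\ge4$. Suppose that the critical set of $K$ is a finite disjoint union of manifolds, each satisfying $(\mathbf K_m)$ for its own $m>1$ with $\nu\le m<n-2$. Suppose that $A>0$ on all those of positive dimension. Then the energy of the solutions of \eqref{eq} is bounded. If moreover $m>\nu$ and $A\ne0$ on every component, the set of solutions is compact in $C^2$.
\end{theorem}

For $m\le\nu$, which includes Morse--Bott manifolds in all dimensions $n\ge6$, we have an existence statement for almost every curvature.

\begin{theorem}\label{thm ae}
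Let $n\ge4$ and $1<m<n-2$. Suppose that $M$ satisfies $(\mathbf K_m)$, $\ell\ge1$ and $M_-\ne\emptyset$. Let $\phi\in C^1(\Sn)$ vanish near $M$, with $0\le\phi<K$ and $\phi\not\equiv0$. Then for almost every $t\in[0,1]$, equation \eqref{eq} with curvature $K-t\phi$ has infinitely many solutions.
\end{theorem}

We now describe the main ideas and their origins.

(\textbf1) We do not solve a reduced problem with a growing number of parameters. Following Bahri and Coron \cite{BC}, we show that sums of $k$ very concentrated bubbles carry homology of the sublevel sets of $I$, and that their interaction kills this homology at a slightly higher level. The closest earlier work is that of Wang and Zhang \cite{WZ} on the critical Neumann problem. They link a family of bubbles with a common scale with a family having free scales, and distinguish solutions by their energies modulo that of a bubble. We use both devices. The configurations on curves in the proof of Theorem \ref{thm ae} are modelled on the collinear ones of \cite{WZ} and of Yang and Zhang \cite{YZ}. Here we let the centers move in the normal directions as well, and keep track of all the homology of the configuration space. This gives saddle manifolds and the count.

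(\textbf2) For the Neumann problem all bubble energies are commensurable. For \eqref{eq}, bubbles can form at every critical level of $K$. Their total energies may be dense modulo $K_M^{-\nu}E$, so the energy alone detects no solution. We therefore penalize the equation away from $M$, in the spirit of del Pino and Felmer \cite{DF}. The penalization is chosen so that the Pohozaev identity forbids blow-up where it acts. An estimate that requires no energy bound then shows that it is inactive at high energy when $m>\nu$. The local analysis is in the tradition of \cite{SZ,Li1,CL1,DH}, but must allow clusters of bubbles. It also gives Theorem \ref{thm converse}.

(\textbf3) For $m\le\nu$ this estimate does not make the solutions small away from $M$, and we use Struwe's monotonicity trick \cite{St2} instead. We do not know whether Theorem \ref{thm ae} holds for every $t$ in this range.

Section \ref{prelim} introduces the penalized problem, and Section \ref{blowup} studies its blow-up. Section \ref{energy} contains two energy estimates, from which Theorems \ref{thm main} and \ref{thm ae} are deduced in Section \ref{existence}. The remaining results are proved in Section \ref{compact}. The Appendix contains the proof of one pointwise estimate.

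\section{Preliminaries}\label{prelim}

\subsection{Bubbles and the flatness condition}
We write $\langle u,v\rangle=\int vLu$, $\|u\|^2=\langle u,u\rangle$, and $|x-x'|$ for the distance on $\Sn$. For a functional $J$, set $J^e=\{J\le e\}$.

Around $x\in\Sn$ we use stereographic coordinates $z$, in which the metric is $(1+|z|^2/4)^{-2}|dz|^2$. Put
\[
\omega=(1+|z|^2/4)^{-\nu},\qquad\hu=\omega u,\qquad\text{so that}\qquad-\Delta\hu=\omega^pLu.
\]
The bubble $U=U_{x,\e}$ is defined by $\hat U=(n(n-2))^{\nu/2}\e^\nu(\e^2+|z|^2)^{-\nu}$. It satisfies $LU=U^p$ and $\|U\|^2=\int U^{p+1}=nE$. For $\e\le1$,
\begin{equation}\label{inter}
\langle U_{x,\e},U_{x',\e}\rangle\asymp\Big(\frac\e{\e+|x-x'|}\Big)^{n-2}.
\end{equation}

Let $M$ satisfy $(\mathbf K_m)$. Since $\nabla Q_y(s)\cdot(s^+-s^-)=m(Q^++Q^-)$, we have
\begin{equation}\label{grad K}
|\nabla K|\asymp\dist(\cdot,M)^{m-1}\quad\text{near }M.
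\end{equation}
Suppose that $x_j=\exp_{y_j}s_j$, $y_j\to y$, $\delta_j\to0$ and $s_j/\delta_j\to\xi$. Then in the coordinates centered at $x_j$,
\begin{equation}\label{limit K}
\delta_j^{-m}\big(K(\delta_jz)-K_M\big)\to Q_y(\xi+z^\perp)\quad\text{in }C^1_{\rm loc}.
\end{equation}

\begin{lemma}\label{lem convex}
Let $\vartheta\ge0$, $c>0$, $m<n$ and $V=(1+c|z|^2)^{-\nu}$. The function
\[
q^\pm(\xi)=\int Q^\pm_y(\xi+\vartheta z^\pm)V^{p+1}\,dz,\qquad\xi\in N_y^\pm,
\]
has a strict minimum at $0$, and $\xi\cdot\nabla q^\pm(\xi)>0$ for $\xi\ne0$.
\end{lemma}
\begin{proof}
The function is even and convex. We have $Q^\pm_y(\xi+w)+Q^\pm_y(-\xi+w)\ge2Q^\pm_y(w)$, with strict inequality for $w$ near $0$ if $\xi\ne0$. Hence $\xi\cdot\nabla q^\pm(\xi)\ge q^\pm(\xi)-q^\pm(0)>0$.
\end{proof}

We use the standard coordinates near sums of bubbles; see \cite[Proposition 7 and its proof]{BC} and \cite[Proposition 3.1]{Ba}.

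\begin{lemma}\label{lem chart}
Fix $k$. Let $\mathcal V$ be the set of functions
\[
u=\sum_{i=1}^k\alpha_iU_i+v,\qquad U_i=U_{x_i,\e_i},
\]
such that $|\alpha_i-1|$, $\e_i$, $\langle U_i,U_j\rangle$ for $i\ne j$, and $\|v\|$ are less than $\rho$, and $v$ is orthogonal to each $U_i$ and to its derivatives in $x_i$ and $\e_i$. If $\rho$ is small, then $\mathcal V$ is open in $H^1$. The parameters are determined by $u$ up to order and depend continuously on $u$. Moreover,
\[
\|v\|^2-p\int\Big(\sum_iU_i\Big)^{p-1}v^2\ge c\|v\|^2.
\]
\end{lemma}

\subsection{The penalized problem}
Fix a smooth nondecreasing $\lambda:\R\to[0,1]$ with $\lambda(s)=0$ for $s\le1$ and $\lambda(s)=1-s^{-1/n}$ for large $s$. Let $\sigma\ge0$ be smooth on $\Sn$. For $\tau\ge0$ and $s\ge0$, define
\[
\kappa(x,s)=K(x)\big(1-\sigma(x)\lambda(s)\big)(1+s)^{-\tau},\qquad D=-s\,\partial_s\kappa\ge0,
\]
\[
F_\tau=\frac{\kappa s^{p+1}}{p+1},\qquad f_\tau=\partial_sF_\tau=\Big(\kappa-\frac D{p+1}\Big)s^p.
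\]
Extend $F_\tau$ by zero for $s<0$. We take $\max\sigma$ and $\tau$ so small that $\sigma\le\frac12$ and $D\le\frac{p-1}2\kappa$. Then $sf_\tau\ge\frac{p+3}2F_\tau$. The nonzero critical points of the $C^2$ functional
\[
I_\tau(u)=\frac12\|u\|^2-\int F_\tau(x,u)
\]
are the positive $C^2$ solutions of
\begin{equation}\label{pen}
Lu=f_\tau(x,u).
\end{equation}
We have $I_\tau\ge I_0\ge I$, and an energy bound for solutions gives an $H^1$ bound. For $\tau>0$ the growth is subcritical, so $I_\tau$ satisfies the Palais--Smale condition.

If $\tau=0$ and $u<1$ on the support of $\sigma$, then \eqref{pen} is \eqref{eq}, with the same energy and the same linearization.

The Green function of $L$ is bounded below by a positive constant. Hence every solution satisfies
\begin{equation}\label{mass}
\frac{n(n-2)}4\int u=\int f_\tau(x,u)\le C\min u.
\end{equation}
By Harnack's inequality, if $\min u_j\to0$, then $u_j\to0$ locally uniformly in any open set where $u_j$ is locally bounded.

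\section{The Blow-up Analysis}\label{blowup}

Let $\M$ be the set of critical points of $K$ in $\{\sigma=0\}$. In this section we assume that $\M$ lies in the interior of $\{\sigma=0\}$. We also assume that it is a finite disjoint union of manifolds, each satisfying $(\mathbf K_m)$ for its own $m\in(1,n-2)$. Fix $d_0\in(0,\frac1{10})$ such that $\sigma=0$ within distance $10d_0$ of $\M$.

We consider solutions $u_j$ of \eqref{pen} with
\begin{equation}\label{seq}
\tau_j\to0,\qquad\max u_j\to\infty,\qquad(\max u_j)^{\tau_j}\le C.
\end{equation}
No bound on the energy is assumed. We pass to subsequences freely and usually drop the index $j$. In coordinates we write $-\Delta\hu=\hat f$, and $\hat f\asymp\hu^p$ by \eqref{seq}. Two facts will be used repeatedly.

\smallskip
(F1) Suppose that $\e\to0$, and that in the coordinates centered at some points the functions $\e^\nu\hu(\e z)$ are locally bounded in $\R^n$ and bounded below at $0$. Then they converge in $C^1_{\rm loc}$ to a positive solution of $-\Delta V=\kappa_\infty V^p$, where $\kappa_\infty>0$ is constant. By \cite{CGS}, $V$ is a multiple of a bubble. Its only critical point is a strict maximum.

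\smallskip
(F2) If $\hu\le C|z|^{-\nu}$ in $B_{3d}$, then Harnack's inequality and superharmonicity give
\[
\max_{|z|=\rho}\hu\le C\min_{|z|=\rho}\hu\le C\hu(0)\qquad\text{for }\rho\le2d.
\]

\subsection{Peaks}
We begin with a selection as in \cite{DH}.

\begin{lemma}\label{lem select}
There is a finite set $S=S_j$ of critical points of $u$, containing a global maximum point, such that
\[
|x-x'|^\nu u(x)\ge1\quad\text{for distinct }x,x'\in S,\qquad u\le C\dist(\cdot,S)^{-\nu}.
\]
\end{lemma}
\begin{proof}
Start with a global maximum point. At each step, add a highest critical point $x$ among those with $\dist(x,S)^\nu u(x)\ge1$. The heights do not increase, which gives the first property, and the process stops.

Suppose that the maximum of $\dist(\cdot,S)^\nu u$ tends to infinity. Then (F1) applies at the maximizing points and produces a local maximum $x$ of $u$ with $\dist(x,S)^\nu u(x)\to\infty$. This is impossible, since the process has stopped.
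\end{proof}

For $x\in S$, let $\varrho(x)\in(0,\infty]$ be the distance from $x$ to $S\setminus\{x\}$. Then $u(x)^{-1/\nu}\le\varrho(x)$. If $u(x)$ is large, (F2) and Harnack's inequality give
\begin{equation}\label{core}
u\asymp u(x)\quad\text{in the ball of radius }c\,u(x)^{-1/\nu}\text{ about }x.
\end{equation}

A \emph{peak} is a sequence of points $x\in S$ and radii $d\le\min\{d_0,\varrho(x)/4\}$ such that $\e:=u(x)^{-1/\nu}=o(d)$. We use the coordinates centered at $x$, so that (F2) applies. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem peak}
For every peak there are radii $r\le d$ with $r/\e\to\infty$ such that, with $b=\e^\nu r^{2-n}$, the following hold.
\begin{itemize}
\item[(i)] $\e^\nu\hu(\e z)\to V=(1+c|z|^2)^{-\nu}$ in $C^1_{\rm loc}$, and
\[
\hu\le C\e^\nu(\e+|z|)^{2-n}\ \text{ in }B_{2r},\qquad\hu\le Cb\ \text{ in }B_{2d}\setminus B_r.
\]
\item[(ii)] $\hu(rz)/b\to a|z|^{2-n}+h(z)$ in $C^1_{\rm loc}(B_2\setminus\{0\})$. Here $h\ge0$ is harmonic in $B_2$, and $a|z|^{2-n}$, with $a>0$, is the limit of the rescaled Newtonian potential of $\hat f1_{B_r}$.
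\item[(iii)] If $r<d$, then $h(0)=a$.
\end{itemize}
\end{lemma}

We call a peak \emph{balanced} if $h(0)>0$ or $\liminf r>0$.

\begin{lemma}\label{lem criterion}
A peak is balanced in each of the following cases:
\begin{itemize}
\item[(a)] $r<d$;
\item[(b)] $\liminf d>0$;
\item[(c)] there is $x'\in S\setminus\{x\}$ with $|x-x'|\le Cd$ and $u(x')\le u(x)$.
\end{itemize}
In particular, the global maximum point in $S$ carries a balanced peak.
\end{lemma}
\begin{proof}
Cases (a) and (b) follow from Lemma \ref{lem peak}(iii). In case (c) we may assume $r=d\to0$. By \eqref{core}, a ball about $x'$ disjoint from $B_{2r}$ carries $\hat f$-mass at least $c/u(x')\ge c\e^\nu$. Its Newtonian potential is at least $cb$ in $B_r$. Since $\hu$ dominates the potential of $\hat f$, Lemma \ref{lem peak}(ii) gives $h\ge c$ in $B_1$.

At the global maximum, (F1) shows that $\varrho(x)/\e\to\infty$. So $d=\min\{d_0,\varrho(x)/4\}$ defines a peak, and (b) or (c) applies.
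\end{proof}

\subsection{Pohozaev identities}
The primitive of $\hat f$ is $\hat F(z,s)=\frac1{p+1}\kappa(z,s/\omega)s^{p+1}$. Multiplying the equation by $z\cdot\nabla\hu+\nu\hu$ gives
\[
\int_{B_r}\big(n\hat F-\nu\hu\hat f+z\cdot\nabla_z\hat F\big)=\int_{\partial B_r}\Big(r(\partial_r\hu)^2-\frac r2|\nabla\hu|^2+\nu\hu\,\partial_r\hu+r\hat F\Big).
\]
We evaluate the right-hand side by Lemma \ref{lem peak}(ii), noting that $b^2r^{n-2}=(\e/r)^{n-2}$. With $c_*=c_*(n)>0$, and with $\kappa$ and $D$ evaluated at $u$, the result is
\begin{equation}\label{P1}
\int_{B_r}\big[(\nu+z\cdot\nabla\log\omega)D+z\cdot\nabla_x\kappa\big]\hu^{p+1}=\big(-c_*ah(0)+o(1)\big)\Big(\frac\e r\Big)^{n-2}.
\end{equation}
Multiplying by $\nabla\hu$ gives in the same way
\begin{equation}\label{P2}
\int_{B_r}\big[\nabla_x\kappa+D\,\nabla\log\omega\big]\hu^{p+1}=O\Big(\frac1r\Big(\frac\e r\Big)^{n-2}\Big).
\end{equation}
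In $B_r$ we have $|\nabla\log\omega|\le C|z|$ and $\nu+z\cdot\nabla\log\omega\ge\nu/2$.

\begin{lemma}\label{lem balanced}
Suppose that a balanced peak converges to $y$. Then $y$ lies in a component $M$ of $\M$. With the corresponding $m$ and $A$, we have
\[
\dist(x,M)=o(\e),\qquad\tau\le C\e^m,\qquad b\le C\e^{m-\nu},\qquad A(y)\le0,
\]
and, for some $c>0$,
\begin{equation}\label{moment}
\int_{B_r}z\cdot\nabla_x\kappa\,\hu^{p+1}=\big(cA(y)+o(1)\big)\e^m.
\end{equation}
\end{lemma}
\begin{proof}
In both cases of the definition, \eqref{P1} implies
\begin{equation}\label{P3}
c\Big(\frac\e r\Big)^{n-2}+c\int_{B_r}D\hu^{p+1}\le-\int_{B_r}z\cdot\nabla_x\kappa\,\hu^{p+1}+C\e^{n-2}.
\end{equation}

\noindent\textbf{Step 1: $y\in\M$.} The right-hand side of \eqref{P3} is $O(\e)$. In $B_\e$ we have $D\ge c\sigma u\lambda'(u)\ge c\sigma\e^{\nu/n}$. As $\nu/n<1$, it follows that $\sigma(y)=0$, and then $\nabla\sigma(y)=0$ because $\sigma\ge0$.

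By \eqref{P3}, the right-hand side of \eqref{P2} is $O(\e/r)=o(1)$. The left-hand side tends to a positive multiple of $\nabla K(y)$. Hence $y\in\M$.

\smallskip
\noindent\textbf{Step 2: the estimates.} Now $\sigma=0$ in $B_r$. There $D\le C\tau$ and $\nabla_x\kappa=(1+u)^{-\tau}\nabla K$, and also $\int_{B_r}D\hu^{p+1}\ge c\tau$. Write $x=\exp_{y_j}s$ with $s\in N_{y_j}$, and let $\delta=\e+|s|$. By \eqref{grad K}, $|\nabla K|\le C(\delta+|z|)^{m-1}$. Since $m<n-2$, \eqref{P3} gives
\begin{equation}\label{P4}
(\e/r)^{n-2}+\tau\le C\e\delta^{m-1}.
\end{equation}
In particular $(1+u)^{-\tau}\to1$ uniformly in $B_r$. Inserting \eqref{P4} in \eqref{P2}, we find
\[
\int_{B_r}\nabla_x\kappa\,\hu^{p+1}=o(\delta^{m-1}).
\]
Let $s/\delta\to\xi$ and $\e/\delta\to\vartheta$. By \eqref{limit K} and dominated convergence,
\[
\int\nabla Q_y(\xi+\vartheta z^\perp)V^{p+1}\,dz=0.
\]
Taking the scalar product with $\xi^+-\xi^-$ and using Lemma \ref{lem convex}, we obtain $\xi=0$. Thus $|s|=o(\e)$, and \eqref{P4} gives the bounds for $\tau$ and for $b=\e^{-\nu}(\e/r)^{n-2}$. Finally, \eqref{moment} follows from \eqref{limit K} and $z^\perp\cdot\nabla Q_y(z^\perp)=mQ_y(z^\perp)$. Together with \eqref{P3}, it forces $A(y)\le0$.
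\end{proof}

\subsection{Clusters and localization}

\begin{lemma}\label{lem cluster}
Suppose that $x^*\in S$, $x^*\to y$ and $\varrho(x^*)\to0$. Then some balanced peak with $r\to0$ converges to $y$; in particular $y\in\M$. If $m\ge\nu$ at $y$, there are also two peaks $x,x'\to y$, both with radius $d=|x-x'|/10\to0$ and with bounded $b$.
\end{lemma}
\begin{proof}
Choose $\Lambda\to\infty$ with $\Lambda\varrho(x^*)\to0$. Starting from $x^*$, move from the current point $x$ to a point $x''\in S$ with $|x''-x|\le\Lambda\varrho(x)$ and $\varrho(x'')<\varrho(x)/2$, as long as one exists. We end at points $x\to y$ with $\varrho:=\varrho(x)\to0$. Let $x'$ be a nearest neighbour of $x$ in $S$.

In the coordinates centered at $x$, set $\tilde u(z)=\varrho^\nu\hu(\varrho z)$. The rescaled sets $S$ converge locally to a $\frac12$-separated set $\Sigma$, which contains the limits $0$ and $e$ of $x$ and $x'$. The functions $\tilde u$ are locally bounded outside $\Sigma$, and at least $1-o(1)$ at $x$ and $x'$.

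If $\tilde u$ were bounded at all the rescaled points of $S$, then (F2) and (F1) would give a bubble with the two critical points $0$ and $e$. So some point of $\Sigma$ is the limit of a peak with $d=\varrho/10$. If this peak has $r<d$, it is balanced.

Otherwise $\tilde u\le C\varrho^\nu b=C'(\e/d)^\nu\to0$ on a small sphere about that point. By Harnack's inequality, $\tilde u\to0$ in $\R^n\setminus\Sigma$. By \eqref{core}, $\tilde u$ then cannot be bounded at $x$ or at $x'$. So both points are peaks with $d=\varrho/10$, and the higher one is balanced by Lemma \ref{lem criterion}(c).

If $m\ge\nu$, the balanced peak just found has $b\le C$. By Harnack's inequality, $u\le C$ on the sets corresponding to compact subsets of $\R^n\setminus\Sigma$. So again $\tilde u\to0$ there, and $x,x'$ are peaks. For each of them, either $r<d$ and Lemma \ref{lem balanced} bounds $b$, or $r=d$ and $b\le C\max_{|z|=d}\hu\le C$.
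\end{proof}

\begin{proposition}\label{prop local}
Every sequence satisfying \eqref{seq} is locally bounded in $\Sn\setminus\M$. If $m>\nu$ on every component of $\M$, it tends to $0$ locally uniformly there.
\end{proposition}
\begin{proof}
Suppose that $u_j(y_j)\to\infty$ and $y_j\to y$. Let $x^*\in S$ be nearest to $y_j$, so that $x^*\to y$. If $\varrho(x^*)\to0$, then $y\in\M$ by Lemma \ref{lem cluster}. Otherwise (F2) gives $u(x^*)\to\infty$, and $x^*$ is a peak with constant $d$. It is balanced, so again $y\in\M$.

If $m>\nu$, the balanced peak at the global maximum gives $\min u\le Cb\to0$. The conclusion follows from \eqref{mass}.
\end{proof}

\begin{proposition}\label{prop quant}
Suppose that $\M=M$ is connected and $K_M=1$. Let $u_j$ solve \eqref{pen} with $\tau_j\to0$ and $I_{\tau_j}(u_j)\to e\in\R$. Then a subsequence converges, weakly in $H^1$ and locally uniformly outside $M$, to a critical point $u$ of $I_0$, and $e-I_0(u)\in E\mathbb Z$. If $m>\nu$ and $e\notin E\mathbb Z$, the convergence holds in $C^2$.
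\end{proposition}
\begin{proof}
We may assume that $H:=\max u_j\to\infty$. Rescale lengths by $H^{-(p-1-\tau)/2}$ at a maximum point and divide by $H$. The resulting functions are at most $1$, equal $1$ at the origin, and have bounded Laplacian. Hence $\int u_j^{p+1}\ge cH^{n\tau/2}$, and \eqref{seq} holds.

By Lemmas \ref{lem criterion} and \ref{lem balanced}, $\tau\le CH^{-m/\nu}$. So $(1+u_j)^{-\tau}\to1$ uniformly. The weak limit $u$ is a critical point of $I_0$. By Proposition \ref{prop local}, $w_j=u_j-u$ tends to $0$ in $C^1_{\rm loc}(\Sn\setminus M)$. Since $K=1$ on $M$ and $\sigma=0$ near $M$, the Brezis--Lieb lemma gives $Lw_j=(w_j)_+^p+o(1)$ in $H^{-1}$ and
\[
e=I_0(u)+\frac12\|w_j\|^2-\frac1{p+1}\int(w_j)_+^{p+1}+o(1).
\]
By Struwe's global compactness theorem \cite{St1} and the classification of positive solutions, the Palais--Smale levels of the problem with $K\equiv1$ are integer multiples of $E$. Thus $e-I_0(u)\in E\mathbb Z$. If $m>\nu$, then $u=0$ by Proposition \ref{prop local}, and so $e\in E\mathbb Z$.
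\end{proof}

\section{Computation of Energies}\label{energy}

In this section and the next, $M$ satisfies $(\mathbf K_m)$ with $1<m<n-2$, $\ell\ge1$ and $M_-\ne\emptyset$. After multiplying $K$ by a constant, we assume $K_M=1$.

Fix a small $\eta>0$ and let $T=\{\dist(\cdot,M)\le2\eta\}$, so that $\nabla K\ne0$ in $T\setminus M$. Choose $\sigma$ with $\{\sigma=0\}=T$. Then $\M=M$.

\subsection{An upper bound, uniform in $k$}
Let $X=\{\exp_ys:s\in N^+_y,\ |s|<\eta\}$. Let $\X$ be the space of unordered $k$-tuples $\{(x_i,\alpha_i)\}$, where the points $x_i=\exp_{y_i}s_i\in X$ are distinct and $|\alpha_i-1|<\eta$. It is a manifold of dimension $n_k$, homotopy equivalent to $B_k(N^+)$. We regard $B_k(M)$ as the subset where all $s_i=0$ and $\alpha_i=1$. On $\X$ define
\[
\Phi_\e=\sum_i\alpha_iU_{x_i,\e},\qquad\PP_\e=\sum_i\big((\alpha_i-1)^2+|s_i|^m\big)+\sum_{i\ne j}\Big(\frac\e{\e+|x_i-x_j|}\Big)^{n-2}.
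\]

\begin{lemma}\label{lem upper}
There are $\bar\e,c_0,C_0>0$, independent of $k$, such that
\[
I_0(\Phi_\e)\le kE+C_0k\e^m-c_0\PP_\e\qquad\text{on }\X\quad\text{for }0<\e\le\bar\e.
\]
\end{lemma}
\begin{proof}
We use the following form of an inequality from \cite{BC}. For $t_i\ge0$,
\[
\Big(\sum_it_i\Big)^{p+1}\ge\sum_it_i^{p+1}+p\sum_{i\ne j}t_i^pt_j.
\]
To see it, assume $\sum t_i=1$, multiply $1\ge t_i^p+pt_i^{p-1}(1-t_i)$ by $t_i$, and sum. Put $U_i=U_{x_i,\e}$. Since $F_0\ge0$ outside $T$, we obtain
\begin{align*}
I_0(\Phi_\e)\le{}&\sum_i\Big(\frac{\alpha_i^2}2nE-\frac{\alpha_i^{p+1}}{p+1}\int_TKU_i^{p+1}\Big)\\
&+\sum_{i\ne j}\Big(\frac{\alpha_i\alpha_j}2\int U_i^pU_j-\frac{p\,\alpha_i^p\alpha_j}{p+1}\int_TKU_i^pU_j\Big).
\end{align*}

By $(\mathbf K_m)$, \eqref{grad K} and Young's inequality, $K(x)\ge1+c|s_i|^m-C|x-x_i|^m$. Also $\int_{\Sn\setminus T}U_i^pU_j\le C\e^n$ for all $i,j$. So the $i$-th term of the first sum is at most
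\[
E-c(\alpha_i-1)^2-c|s_i|^m+C\e^m.
\]
By \eqref{inter}, $\int U_i^pU_j\ge c\e^{n-2}$. Since $\frac p{p+1}>\frac12$, each term of the second sum is at most $-c\int U_i^pU_j$ once $\eta$, and then $\bar\e$, are small. We conclude by \eqref{inter}.
\end{proof}

\subsection{A lower bound, for fixed $k$}
Fix $k$ and a nonempty compact set $\C\subset B_k(M_-)$. For $u\in\mathcal V$ with centers in $T$, write $x_i=\exp_{y_i}(s_i^++s_i^-)$ and put
\[
\Theta(u)=\sum_i\big(\e_i^m+|s_i^-|^m\big)+\|v\|^2.
\]
For small $\rho'>0$, let $\A$ be the set of $u\in\mathcal V$ with
\[
\{y_i\}\in\C,\qquad s_i^+=0,\qquad\alpha_i=1,\qquad\Theta(u)\le\rho'.
\]

\begin{lemma}\label{lem lower}
If $\rho'$ is small, then $\A$ is closed in $H^1$, and $I\ge kE+c_1\Theta$ on $\A$. The constants $\rho'$ and $c_1>0$ may depend on $k$ and $\C$.
\end{lemma}
\begin{proof}
On $\A$ we have $\langle u,U_i\rangle\ge nE$, while $U_i\rightharpoonup0$ as $\e_i\to0$. So the scales stay away from $0$ along a convergent sequence in $\A$, and $\A$ is closed.

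Let $W=\sum U_i$, $\e=\max\e_i$ and $\Theta_0=\Theta-\|v\|^2$. The centers are uniformly separated, so
\[
I(W)=kE-\frac1{p+1}\sum_i\int(K-1)U_i^{p+1}+O(\e^{n-2}).
\]
By \eqref{limit K}, up to an error $o(\Theta_0)$ the integral $\int(K-1)U_i^{p+1}$ is a fixed positive multiple of
\[
\int Q_{y_i}(s_i^-+\e_iz^\perp)(1+|z|^2)^{-n}\,dz.
\]
This is continuous and homogeneous of degree $m$ in $(s_i^-,\e_i)$. It is at most $A(y_i)\e_i^m$ by Lemma \ref{lem convex}, and it is negative when $\e_i=0\ne s_i^-$. As $A(y_i)\le-c$ and $m<n-2$, we get $I(W)\ge kE+c\Theta_0$.

Next let $q=\frac{p+1}p$. Near $x_i$ the other bubbles are $O(\e^\nu)$, so $\|W^p-\sum U_i^p\|_{L^q}\le C\e^\nu$. Moreover,
\[
\|(K-1)U_i^p\|_{L^q}^q\le C\int|K-1|U_i^{p+1}\le C\Theta_0.
\]
Since $q<2$, it follows that $\|I'(W)\|^2=o(\Theta_0)$.

Finally, $\|(K-1)W^{p-1}\|_{L^{n/2}}=o(1)$, so Lemma \ref{lem chart} gives $I''(W)[v,v]\ge c\|v\|^2$. As $I''$ is uniformly continuous on bounded sets, Taylor's formula yields
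\[
I(W+v)\ge I(W)+c\|v\|^2-C\|I'(W)\|^2\ge kE+c_1\Theta.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm main} and \ref{thm ae}}\label{existence}

\subsection{Homology that appears and disappears}

\begin{proposition}\label{prop link}
Let $\e_k\le\bar\e$, $\theta=C_0k\e_k^m$ and $e_-=kE-2\theta$. Let $\Z\subset\X$ be open, and assume that
\begin{equation}\label{kill}
4\theta/c_0<\eta^{m+2},\qquad\PP_{\e_k}>4\theta/c_0\quad\text{on }\Z.
\end{equation}
Let $\C\subset B_k(M_-)$ be compact and nonempty. Then there are $\mu\in(0,\theta)$, a compact set $\KK$ with $\C\subset\KK\subset\X$, and $\Phi:\X\to H^1$ with the following properties. For all small $\tau>0$, $\Phi$ maps $(\X,\X\setminus\KK)$ into $(I_\tau^{kE+\mu},I_\tau^{e_-})$. Moreover, for $\xi\in H_*(\X,\X\setminus\KK)$:
\begin{itemize}
\item[(i)] if $\xi\ne0$ in $H_*(\X,\X\setminus\C)$, then $\Phi_*\xi\ne0$ in $H_*(I_\tau^{kE+2\mu},I_\tau^{e_-})$;
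\item[(ii)] if $\xi$ comes from $H_*(\Z,\Z\setminus\KK)$, then $\Phi_*\xi=0$ in $H_*(I_\tau^{kE+2\theta},I_\tau^{e_-})$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose $\mu<\min\{\theta,c_1\rho'/2\}$. Then choose $\e_0<\e_k$ so small that $C_0k\e_0^m<\mu/2$; we decrease it further below. Set
\[
\Phi=\Phi_{\e_0},\qquad\KK=\{\PP_{\e_0}\le4\theta/c_0\}.
\]
By \eqref{kill}, $\KK$ is compact, and it contains $\C$ when $\e_0$ is small.

The function $\PP_\e$ increases with $\e$. So for $\e_0\le\e\le\e_k$, Lemma \ref{lem upper} gives
\[
I_0(\Phi_\e)\le kE+\theta\ \text{ on }\X,\qquad I_0(\Phi_\e)\le kE-3\theta\ \text{ outside }\KK.
\]
It also gives $I_0(\Phi)\le kE+\mu/2$ on $\X$ and $I_0(\Phi_{\e_k})\le kE-3\theta$ on $\Z$. These functions are uniformly bounded, so $I_\tau\to I_0$ uniformly on them. For small $\tau$, this proves the mapping property. It also shows that $\Phi_\e$ is a homotopy of maps of pairs
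\[
(\Z,\Z\setminus\KK)\to(I_\tau^{kE+2\theta},I_\tau^{e_-})
\]
which ends in $I_\tau^{e_-}$. This proves (ii).

For (i), let $Y=I_\tau^{kE+2\mu}$. Let $\mathcal V'$ be the open set of $u\in\mathcal V$ with $\dist(x_i,M)<\eta$, $|\alpha_i-1|<\eta$, distinct base points $y_i$, and $\Theta(u)<\rho'$. Define
\[
\pi:\mathcal V'\to\X,\qquad\pi(u)=\{(\exp_{y_i}s_i^+,\alpha_i)\}.
\]
By Lemma \ref{lem lower} and $I_\tau\ge I$, the closed set $\A$ misses $I_\tau^{e_-}$, and $\A\cap Y=\pi^{-1}(\C)\cap Y$. Excision therefore gives a homomorphism
\[
\Psi:H_*(Y,I_\tau^{e_-})\to H_*(Y,Y\setminus\A)\cong H_*\big(Y\cap\mathcal V',(Y\cap\mathcal V')\setminus\A\big)\xrightarrow{\ \pi_*\ }H_*(\X,\X\setminus\C).
\]

We claim that $\Phi^{-1}(\A)=\C$ if $\e_0$ is small. Clearly $\Phi(\C)\subset\A$. Conversely, at a point where $\Phi\in\A$ we have $I_0(\Phi)\ge kE$, so $\PP_{\e_0}\le C_0k\e_0^m/c_0$. For small $\e_0$, the parameters of this point then satisfy the conditions of Lemma \ref{lem chart} with $v=0$. By uniqueness they are the coordinates of $\Phi$. Since the centers lie in $X$, the point belongs to $\C$.

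Near $\C$ the map $\pi\circ\Phi$ is the identity. Hence $\Psi\circ\Phi_*$ is the natural map $H_*(\X,\X\setminus\KK)\to H_*(\X,\X\setminus\C)$, and (i) follows.
\end{proof}

To produce classes $\xi$ we use Poincar\'e duality \cite[VIII.7]{Do}. For compact $\KK\subset\X$, the cap product with the fundamental class is an isomorphism
\begin{equation}\label{duality}
\check H^i(\KK)\cong H_{n_k-i}(\X,\X\setminus\KK),
\end{equation}
compatible with restriction to compact subsets. Let $w\in H^i(\X)$, and let $\xi$ be the dual of $w|_\KK$. If $w$ is nonzero on a cycle in $\C$, then $\xi$ satisfies the hypothesis of (i).

\subsection{Proof of Theorem \ref{thm main}}
Take $\Z=\X$ and $\e_k=\Lambda k^{-1/(n-2-m)}$. On $\X$,
\[
\PP_{\e_k}\ge ck^2\e_k^{n-2}=c\Lambda^{n-2-m}k\e_k^m.
\]
We fix $\Lambda$ so large that the second condition in \eqref{kill} holds. Then $\theta=Ck^{-\gamma}$, and $\gamma>0$ because $m>\nu$. So for large $k$ the first condition holds too, and $2\theta<E$.

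Fix $i$. Choose $\C$ to contain $\beta_{k,i}$ cycles of dimension $i$ that are independent in $H_i(\X)$. There is a subspace of $H^i(\X)$ of dimension $\beta_{k,i}$ that restricts injectively to $\C$. Put $e_0=kE+2\mu$ and $e_+=kE+2\theta$. By \eqref{duality} and Proposition \ref{prop link}, the kernel of
\[
H_{n_k-i}(I_\tau^{e_0},I_\tau^{e_-})\to H_{n_k-i}(I_\tau^{e_+},I_\tau^{e_-})
\]
has dimension at least $\beta_{k,i}$. The exact sequence of the triple gives
\begin{equation}\label{betti}
\dim H_{n_k+1-i}(I_\tau^{e_+},I_\tau^{e_0})\ge\beta_{k,i}.
\end{equation}

Since $M_-\ne\emptyset$ and $\ell\ge1$, we have $\beta_{k,0}\ge1$. So $I_\tau$ has a critical value in $[e_0,e_+]$ for all small $\tau>0$. This interval contains no multiple of $E$. By Proposition \ref{prop quant}, the corresponding critical points converge in $C^2$, along a subsequence, to a solution $u_k$ of \eqref{pen} with $\tau=0$ and energy in $[e_0,e_+]$.

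Now let $k\to\infty$. Solutions of \eqref{pen} with $\tau=0$ and energy tending to infinity satisfy \eqref{seq}. By Proposition \ref{prop local}, they tend to zero locally uniformly outside $M$. Thus there is $k_0$ such that \emph{every} such solution with energy at least $k_0E$ is less than $1$ on the support of $\sigma$, and hence solves \eqref{eq}. This proves the first assertion.

Suppose finally that all solutions of \eqref{eq} are non-degenerate, and let $k\ge k_0$. By Proposition \ref{prop quant}, $I_0$ has only finitely many critical points with values in $[e_0,e_+]$. For small $\tau$, each critical point of $I_\tau$ in this range is $C^2$-close to one of them. By the implicit function theorem it is the only one nearby, and it is non-degenerate with the same index. The Morse inequalities \cite[Chapter I]{Ch} for the pair $(I_\tau^{e_+},I_\tau^{e_0})$, together with \eqref{betti}, give the second assertion.\qed

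\subsection{Proof of Theorem \ref{thm ae}}
Decrease $\eta$ so that $\phi=0$ on $T$. Let $I_{\tau,t}$ be the penalized functional for the curvature $K-t\phi$. Then
\[
I_{\tau,t}=I_\tau+tG_\tau,\qquad G_\tau(u)=\int\frac\phi KF_\tau(x,u)\ge0.
\]
Lemma \ref{lem upper} uses only the values of $K$ on $T$, and $I_{\tau,t}\ge I$. So Proposition \ref{prop link} holds for $I_{\tau,t}$, uniformly in $t\in[0,1]$. Section \ref{blowup} applies for each fixed $t$.

\smallskip
\noindent\textbf{Step 1: a class that disappears quickly.} Triangulate $M$ in a bi-Lipschitz way. Let $g:M\to\R^{\ell-1}$ be affine on each simplex, with the images of the vertices in general position. In each $\ell$-simplex, the preimage of a ball of radius $\rho$ lies within $C\rho$ of a segment. So the whole preimage is covered by $C/\rho$ balls of radius $\rho$, for small $\rho$. Let
\[
\Z=\{|g(y_i)-g(y_j)|<1/k\text{ for all }i,j\},\qquad\e_k=\frac1{\Lambda k}.
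\]
At a point of $\Z$ there are two possibilities. If half of the $|s_i|$ exceed $1/k$, then $\PP_{\e_k}\ge\frac12k^{1-m}$. Otherwise, by the covering property, two centers are within distance $C/k$, and $\PP_{\e_k}\ge c\Lambda^{2-n}$. Here $\theta=\theta_k=C_0\Lambda^{-m}k^{1-m}$. So \eqref{kill} holds, and $2\theta_k<E$, if we fix $\Lambda$ large and then take $k$ large.

Let $\zeta$ be the vector bundle over $\X$ with fibre $\{t\in\R^k:\sum t_i=0\}$, associated with the orderings of the points. The vectors $g(y_i)-\frac1k\sum_jg(y_j)$ form a section of $\zeta^{\oplus(\ell-1)}$. Its zero set $Z$ is closed and contained in $\Z$. The Euler class $w=w_{k-1}(\zeta)^{\ell-1}$ therefore comes from $H^*(\X,\X\setminus Z)\cong H^*(\Z,\Z\setminus Z)$. Capping with the fundamental class of $\Z$ along $Z\cap\KK$ shows that the dual $\xi$ of $w|_\KK$ comes from $H_*(\Z,\Z\setminus\KK)$.

Let $k$ be a power of $2$. Then $w\ne0$ on $B_k(\R^\ell)$; see \cite{BLZ}, or the explicit cycle in \cite[Section 2]{WZ}. (For $\ell=1$ we have $w=1$.) Embedding $\R^\ell$ in $M_-$, we choose $\C$ to contain a cycle on which $w\ne0$. Then both parts of Proposition \ref{prop link} apply to $\xi$.

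\smallskip
\noindent\textbf{Step 2: monotonicity.} For small $\tau>0$ define
\[
e_\tau(t)=\inf\big\{e\ge kE+\mu:\ \Phi_*\xi=0\text{ in }H_*(I_{\tau,t}^e,I_{\tau,t}^{e_-})\big\}\in[kE+2\mu,\,kE+2\theta_k].
\]
This function is nondecreasing in $t$. Suppose that it is differentiable at $t<1$, and let $\Gamma>e_\tau'(t)$. We claim that $I_{\tau,t}$ has a critical point at the level $e=e_\tau(t)$ with $G_\tau\le\Gamma$.

If not, $\{G_\tau>\Gamma\}$ is a neighbourhood of the critical set at this level. The deformation lemma gives $\delta>0$ and a deformation that does not increase $I_{\tau,t}$ and maps $I_{\tau,t}^{e+\delta}\cap\{G_\tau\le\Gamma\}$ into $I_{\tau,t}^{e-\delta}$. Take $\Gamma'\in(e'_\tau(t),\Gamma)$. For small $t'>0$, the cycle $\Phi_*\xi$ bounds, modulo $I_{\tau,t}^{e_-}$, a chain on which
\[
I_{\tau,t}+t'G_\tau\le e+\Gamma't'.
\]
This chain lies in $I_{\tau,t}^{e+\delta}$, and its points with $G_\tau>\Gamma$ are already below the level $e-(\Gamma-\Gamma')t'$. The deformed chain therefore lies strictly below $e$. This contradicts the definition of $e$.

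\smallskip
\noindent\textbf{Step 3: conclusion.} Let $\Gamma_k(t)=\liminf_{i\to\infty}e'_{1/i}(t)$. Fatou's lemma gives $\int_0^1\Gamma_k\le2\theta_k$. The numbers $\theta_k$ are summable over powers of $2$, so $\Gamma_k(t)\to0$ for almost every $t$. Fix such a $t$ at which all the derivatives involved exist.

By Step 2 and Proposition \ref{prop quant}, $I_{0,t}$ has a critical point $u_k$ with
\[
I_{0,t}(u_k)\notin E\mathbb Z,\qquad G_0(u_k)\le\Gamma_k(t)+1/k.
\]
The first property gives $u_k>0$, and the second gives $\min u_k\to0$. By Proposition \ref{prop local} and \eqref{mass}, $u_k\to0$ locally uniformly outside $M$. So for large $k$, $u_k$ solves \eqref{eq} with curvature $K-t\phi$. Since $0<\min u_k\to0$, infinitely many of the $u_k$ are distinct.\qed

\section{Compactness and Non-degeneracy Results}\label{compact}

In the first two subsections we apply Section \ref{blowup} with $\sigma\equiv0$ and $\tau=0$. Then $\kappa=K$, $D=0$, and $\M$ is the whole critical set.

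\subsection{Proof of Theorem \ref{thm converse}}
Let $u_j$ be solutions with $\max u_j\to\infty$.

\smallskip
\noindent\textbf{Step 1: there are no clusters.} Suppose that $x^*\in S$, $\varrho(x^*)\to0$ and $x^*\to y$. By Lemmas \ref{lem cluster} and \ref{lem balanced}, $y$ is critical and $A(y)\le0$. So $y$ is an isolated critical point.

Take the two peaks of Lemma \ref{lem cluster}, and put $\varrho=|x-x'|$. One of them, say $x$, has $\delta:=|x-y|\ge\varrho/2$, and so $\e=o(\delta)$. By \eqref{limit K} and \eqref{P2},
\[
c\varrho^{m-1}\le c\delta^{m-1}\le\Big|\int_{B_r}\nabla K\,\hu^{p+1}\Big|\le Cb^2r^{n-3}\le C\varrho^{n-3}.
\]
This is impossible, since $m<n-2$.

\smallskip
\noindent\textbf{Step 2: the energy bound.} By Step 1, the sets $S_j$ are uniformly separated and have bounded cardinality. Away from $S_j$ the solutions are bounded. Near a point of $S_j$, either they are bounded by (F2), or there is a peak with constant $d$. Such a peak is balanced, so $b\le C\e^{m-\nu}\le C$. Lemma \ref{lem peak}(i) now bounds $\int u_j^{p+1}$, and hence the energy.

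\smallskip
\noindent\textbf{Step 3: compactness.} Assume $m>\nu$ and $A\ne0$ on all components, and let $\mu=\min u$. Then $\mu\to0$, and $b\to0$ for every peak. By Harnack's inequality and the minimum principle, $u\asymp\mu$ outside the balls $B_d$ of the peaks.

We claim that $b\le C\mu$ for every peak. This is clear if $r=d$. If $r<d$, let $\bar u(\rho)$ be the mean of $\hu$ over $|z|=\rho$. By Lemma \ref{lem peak}, $\bar u(r)=(2a+o(1))b$. Integrating $-\Delta\hu=\hat f$, with $\hat f\le Cb^p$ in $B_d\setminus B_r$, gives
\[
\bar u(r)-\bar u(d)\le(a+o(1))b+Cb^p.
\]
Hence $b\le C\bar u(d)\le C\mu$.

Consider the peak with the largest $\e$. By \eqref{mass}, Lemma \ref{lem peak}(i) and the claim,
\[
\mu\le C\int u^p\le C\e^\nu+C\mu^p.
\]
So this peak has $b\le C\e^\nu$, that is, $r\ge c$. Then \eqref{P1} and \eqref{moment} give $(cA(y)+o(1))\e^m=O(\e^{n-2})$, contradicting $A(y)\ne0$.

Thus the solutions are uniformly bounded. At a maximum point $Ku^{p-1}\ge\frac{n(n-2)}4$, so their limits are positive. Compactness follows from elliptic estimates.\qed

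\subsection{Proof of Theorem \ref{thm five}}
Here $\nu=\frac32<m=2<n-2$. If $\Delta K<0$ at a non-isolated critical point, Theorem \ref{thm main} applies.

Suppose instead that $\Delta K\ge0$ on every critical manifold of positive dimension. Steps 1 and 2 above give the energy bound, provided we exclude a balanced peak with $r\to0$ that converges to such a manifold $M$. Such a peak has $h(0)>0$, so \eqref{P1} gives
\begin{equation}\label{five}
c(\e/r)^3\le-\int_{B_r}z\cdot\nabla K\,\hu^{p+1}.
\end{equation}
By Lemma \ref{lem balanced}, $\dist(x,M)=o(\e)$. Hence $|\nabla K|\le C(\e+|z|)$, and $\Delta K\ge-C\e$ in $B_\e$, where now $\Delta$ is the Euclidean Laplacian.

Let $w=\chi(z/r)\hu$, where $\chi$ is a cut-off function equal to $1$ on $B_1$ and supported in $B_{3/2}$. By Lemma \ref{lem peak}, $\e^\nu w(\e z)\to V$ in $D^{1,2}$, and
\[
\|\Delta w+K(x)w^p\|_{L^{(p+1)/p}}\le C\delta,\qquad\delta:=\e+(\e/r)^{3/2}.
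\]
We use the stability theorem for one bubble \cite{CFM,FG}. It states that for $w$ close to a bubble in $D^{1,2}$, the distance from $w$ to the family of bubbles is at most $C\|\Delta w+|w|^{p-1}w\|_{H^{-1}}$. After normalizing $K(x)$, it gives a multiple $\tilde U$ of a bubble with $\|w-\tilde U\|_{L^{p+1}}\le C\delta$. Its scale is comparable to $\e$, and its center is $\bar z=o(\e)$.

By \eqref{P2}, replacing $z\cdot\nabla K$ by $(z-\bar z)\cdot\nabla K$ changes the integral in \eqref{five} by $o((\e/r)^3)$. Since $\hu\le C\tilde U$ in $B_r$, replacing $\hu$ by $\tilde U$ changes it by at most
\[
C\int(\e+|z|)^2\tilde U^p|w-\tilde U|\le C\e^2\delta.
\]
Replacing $B_r$ by $B_{r/2}(\bar z)$ costs $O(\e^2(\e/r)^3)$. Finally, by Taylor's formula and radial symmetry,
\[
\int_{B_{r/2}(\bar z)}(z-\bar z)\cdot\nabla K\,\tilde U^{p+1}=\frac{\Delta K(\bar z)}5\int_{B_{r/2}(\bar z)}|z-\bar z|^2\tilde U^{p+1}+O(\e^3)\ge-C\e^3.
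\]
Thus \eqref{five} yields
\[
(\e/r)^3\le C\e^3+C\e^2(\e/r)^{3/2}=C\big(r^3+\e^{1/2}r^{3/2}\big)(\e/r)^3,
\]
which is false as $r\to0$.\qed

\subsection{Proof of Corollary \ref{cor generic}}
The first assertion follows from a standard transversality argument; a similar one is used in \cite{JP}. For $q>n$, consider the smooth map
\[
\mathcal F(u,\phi)=Lu-(K+\phi)u^p
\]
from $\{u\in W^{2,q}:u>0\}\times\mathcal B$ to $L^q$. Its derivative in $u$ is Fredholm of index zero. Suppose that $\psi$ annihilates the range of the full derivative at a zero of $\mathcal F$. Then $\psi$ solves the linearized equation and vanishes in $\Omega$, so $\psi=0$ by unique continuation.

Therefore $\mathcal F^{-1}(0)$ is a separable Banach manifold, and its projection to $\mathcal B$ is Fredholm of index zero. By the Sard--Smale theorem the regular values form a residual set. These are exactly the $\phi$ for which all solutions are non-degenerate.

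Now let $\ell\ge2$, and embed $\R^\ell$ in $M_-$. By \cite[Part III]{CLM}, $\bigoplus_kH_*(B_k(\R^\ell))$ is the polynomial algebra on the Dyer--Lashof classes
\[
Q_{i_1}\cdots Q_{i_r}\iota,\qquad r\ge0,\quad1\le i_1\le\dots\le i_r\le\ell-1,
\]
where the displayed class has weight $k=2^r$. The same description holds for $\ell=\infty$. Hence $H_*(B_k(\R^\ell))$ injects into the homology of the symmetric group $\mathfrak S_k$. The classifying map $B_k(\R^\ell)\to B\mathfrak S_k$ factors through $B_k(N^+)$, so
\[
\sum_i\beta_{k,i}\ge\dim H_*(B_k(\R^\ell)).
\]
There are $J\asymp(\log k)^{\ell-1}$ generators with $2\le2^r\le\sqrt k$. Give each an arbitrary exponent at most $\sqrt k/J$, and complete the weight to $k$ by a power of $\iota$. This produces at least $(\sqrt k/J)^J\ge\exp(c(\log k)^\ell)$ distinct monomials. Theorem \ref{thm main} completes the proof.\qed

\appendix
\section{Proof of Lemma \ref{lem peak}}

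By (F2) and (F1), $\e^\nu\hu(\e z)$ converges to a multiple $V$ of a bubble. It satisfies $V(0)=1$ and $\nabla V(0)=0$, so $V=(1+c|z|^2)^{-\nu}$.

Let $\bar u(\rho)$ be the mean of $\hu$ over $|z|=\rho$, and put $w(t)=e^{\nu t}\bar u(e^t)$. By (F2),
\[
w''-\nu^2w\ge-C_1w^p\qquad\text{for }e^t\le2d.
\]
Put $C_2=C_1/\nu^2$. Fix $R$ so large that $(\rho^\nu V)'<0$ for $\rho\ge R$ and $C_2(R^\nu V(R))^{p-1}<\frac12$. Let $t_0=\log(R\e)$ and $w_0=w(t_0)$.

Let $r\le d$ be the largest radius such that $w'<0$ on $[t_0,\log r)$, and let $w_1=w(\log r)$. The convergence to $V$ shows that $r/\e\to\infty$. On this interval, $w'^2-\nu^2w^2+\frac{2C_1}{p+1}w^{p+1}$ is nonincreasing. Therefore
\[
w'^2\ge\nu^2(w^2-w_1^2)-\frac{2C_1}{p+1}(w^{p+1}-w_1^{p+1})\ge\nu^2(w^2-w_1^2)(1-C_2w^{p-1}).
\]
For $t_0\le t\le\log r$ we have $w(t)\ge w_1$, and hence
\[
\nu(t-t_0)\le\int_{w(t)}^{w_0}\frac{1+C_2s^{p-1}}{\sqrt{s^2-w(t)^2}}\,ds\le\log\frac{w_0}{w(t)}+C.
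\]
This says that $\bar u(\rho)\le C\e^\nu\rho^{2-n}$ for $R\e\le\rho\le r$. Since $\bar u$ is decreasing, (F2) gives (i).

By (i), the Laplacian of $\hu(rz)/b$ is $O((\e/r)^2)$ on compact subsets of $B_2\setminus\{0\}$. So these functions converge in $C^1_{\rm loc}$ to a harmonic function bounded by $C|z|^{2-n}$. The limit has the form $a|z|^{2-n}+h$ with $h$ harmonic in $B_2$. The flux through $\partial B_r$ gives
\[
(n-2)|\mathbb S^{n-1}|\,a=\lim\e^{-\nu}\int_{B_r}\hat f>0.
\]
By (i), the rescaled Newtonian potential of $\hat f1_{B_r}$ converges to $a|z|^{2-n}$. The positive superharmonic function $\hu$ dominates this potential, so $h\ge0$. This proves (ii).

If $r<d$, then $w'(\log r)=0$. In the limit, the derivative of $a\rho^{-\nu}+h(0)\rho^\nu$ vanishes at $\rho=1$, which gives (iii).\qed

\end{document}
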